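# Stable multiple ΛCDM cosmology with kinetic braiding and future singularities as global attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scalar model of multiple ΛCDM cosmology is constructed which has one free function and is free of ghosts, gradient instabilities and superluminal modes on an entire branch of spatially flat cosmologies, matter included. In its simplest version the sound speed is $c_s^2=(5+3w)/12$, where $w$ is the equation of state parameter of matter together with the bare cosmological constant. This holds for every choice of the free function and of the initial data. Any expansion history with positive dark energy density is reproduced by an explicit quadrature, however often it crosses the phantom divide. A prescribed sequence of de Sitter phases can be made to attract all solutions on the branch, and so can a final de Sitter state, a Little Rip, or a singularity of Type I, II, III or IV. The positivity condition cannot be replaced by any negative lower bound, even in general kinetic gravity braiding.

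## I. Introduction

The expansion of the universe is accelerating [1], and recent data suggest that the dark energy responsible may have passed through a phantom stage, $w_{\rm D}=p_{\rm D}/\rho_{\rm D}<-1$ [2]. Evolving dark energy admits many futures. Besides de Sitter space there is the Little Rip [3], in which the Hubble rate $H$ diverges in infinite time. There are also four types of finite-time singularity [4], which we understand as follows. In Type I (Big Rip) the scale factor $a$, the total density and the total pressure all diverge. In Type III the density and pressure diverge at finite $a$. In Type II only the pressure diverges. In Type IV all three stay finite, but a higher derivative of $H$ diverges.

Developing a classical analog of the string landscape [5], Elizalde, Makarenko, Nojiri, Obukhov and Odintsov [6] found dark fluids which pass through several effective cosmological constants and then reach any of these futures (see also [7]). Their exact solutions neglect matter, and their scalar description is a ghost whenever $\dot H>0$. The fluid description is also unstable, as we show in Sec. IV. A general k-essence field does not help, since it cannot cross $w_{\rm D}=-1$ stably [8].

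A stable crossing is possible with kinetic gravity braiding [9], and several such dark energy models are now available [10]. There are also inverse methods, which impose stability along one chosen trajectory [11–13]. If both the history and the sound speed are prescribed, the braiding must be found from a differential equation [12], whose solution need not remain regular. These methods do not control the other solutions of the reconstructed theory, which can be superluminal [14]. Even a model which is subluminal on all its vacuum cosmologies can lose this property when matter is added [15], and superluminality somewhere in phase space is regarded as generic [16]. Singular future attractors have been found in shift-symmetric models [17], but the pure k-essence and pure braiding examples among them have ghost or gradient instabilities [18].

In this paper we give a single family of Lagrangians which avoids all these difficulties on flat Friedmann–Robertson–Walker (FRW) backgrounds. Section II shows that the family is stable and subluminal on a whole branch of solutions, characterizes it uniquely, and proves a general attractor property. Section III constructs multiple de Sitter phases and determines the future for all initial data. Section IV treats the periodic models of [6], and Section V reconstructs an arbitrary history with $\rho_{\rm D}>0$. To our knowledge, no earlier model combines an arbitrary expansion history with stability and subluminality that are independent of the initial data and of the matter content.

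## II. Braided scalar field leading to multiple ΛCDM cosmology

We set $8\pi G_N=1$ and use the signature $(-+++)$. Matter is a finite sum of minimally coupled fluids with non-negative densities and constant equation of state (EoS) parameters in $[0,1]$. Its total density and pressure are $\rho$ and $p$.

The general action with kinetic gravity braiding is [9]

$$
S=\int d^4x\sqrt{-g}\left\{\frac R2+K(\phi,m)-G(\phi,m)\Box\phi+L_{\rm matter}\right\},\qquad m=\sqrt{-\partial_\mu\phi\,\partial^\mu\phi}. \tag{1}
$$

We take the gradient of $\phi$ to be timelike and orient time so that $m=\dot\phi>0$. With subscripts denoting partial derivatives, define

$$
\beta=mG_m,\qquad \varepsilon=m(K_m-mG_\phi)-K,\qquad J=K_m-2mG_\phi+3H\beta .
$$

We use the following known results, in the form of Eqs. (2.13)–(2.20) of [15]. The FRW equations are

$$
3H^2=\rho+\varepsilon+3Hm\beta,\qquad 2\dot H=\beta\dot m-mJ-(\rho+p). \tag{2}
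$$

Together with matter conservation they imply the scalar equation

$$
D\dot m+3J\left(H-\tfrac12m\beta\right)+\varepsilon_\phi+3Hm\beta_\phi=\tfrac32\beta(\rho+p). \tag{3}
$$

The scalar mode is not a ghost if $D>0$, and it propagates with speed $c_s$, where

$$
D=\frac{\varepsilon_m}{m}+3H\beta_m+\frac32\beta^2,\qquad 
c_s^2=\frac{J+\dot\beta+\beta\left(H-\frac12m\beta\right)}{mD}. \tag{4}
$$

Tensor modes propagate as in General Relativity.

### A. The model and its stability

Let us complete the square in the first FRW equation by introducing

$$
b=\tfrac12m\beta,\qquad h=H-b,\qquad V=\varepsilon+3b^2 .
$$

Since $2\dot b=\beta\dot m+m\dot\beta$, Eqs. (2) become

$$
3h^2=\rho+V,\qquad 2\dot h=-m(J+\dot\beta)-(\rho+p). \tag{5}
$$

Using also $2b_m=\beta+m\beta_m$, we can write (4) as

$$
D=\frac{V_m}{m}+3h\beta_m,\qquad m^2Dc_s^2=2bh-2\dot h-(\rho+p). \tag{6}
$$

So far the theory is arbitrary. We now require that the function $V(\phi,m)$ be identically equal to a constant $\Lambda_0\ge0$, and we assume $\rho+\Lambda_0>0$. Then $h$ is determined by matter alone, and matter conservation gives

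$$
\dot h=-\frac{H(\rho+p)}{2h}. \tag{7}
$$

Put $w=(p-\Lambda_0)/(\rho+\Lambda_0)\in[-1,1]$, so that $\rho+p=3(1+w)h^2$. Substituting (7) in (6), we find

$$
D=3h\beta_m,\qquad m^2Dc_s^2=(5+3w)\,bh,\qquad c_s^2=\frac{5+3w}{6}\,\frac{\beta}{m\beta_m}. \tag{8}
$$

Both $\dot H$ and $\ddot\phi$ have dropped out of the stability conditions.

We choose $\beta=2m^{n-1}$ with a constant $n>1$, so that $b=m^n$. For $G$ independent of $\phi$, the condition $V=\Lambda_0$ reads $mK_m-K=\Lambda_0-3m^{2n}$. Its general solution contains one arbitrary function $U(\phi)$, and the action is

$$
S=\int d^4x\sqrt{-g}\left\{\frac R2-\Lambda_0-U(\phi)\,m-\frac{3\,m^{2n}}{2n-1}-\frac{2\,m^{n-1}}{n-1}\Box\phi+L_{\rm matter}\right\}. \tag{9}
$$

The term $Um$ is of cuscuton type [19]. Since $h$ never vanishes, its sign is preserved by the evolution. We work on the branch $h>0$, which we call normal:

$$
H=\sqrt{\frac{\rho+\Lambda_0}{3}}+\dot\phi^{\,n}. \tag{10}
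$$

This resembles the self-accelerating brane-world equation [20], with the additive constant made dynamical. Equation (8) gives

$$
D=6(n-1)\,m^{n-2}h>0,\qquad c_s^2=\frac{5+3w}{6(n-1)}. \tag{11}
$$

Thus, *for $n>7/3$, for every $U$ and every matter content, all solutions on the normal branch are ghost-free and satisfy $0<c_s^2<1$.*

The simplest choice is $n=3$. The braiding term is then the cubic Galileon, and $1/6\le c_s^2\le2/3$. The values of $c_s^2$ are $1/2$ when radiation dominates $\rho+\Lambda_0$, $5/12$ when dust does, and $1/6$ without matter. The branch $h<0$ has the same sound speed, but it is a ghost and we discard it.

### B. Uniqueness

Conversely, consider any theory (1) with $\beta\beta_m\ne0$. Suppose that on the branch $h>0$ it has $D>0$ and $c_s^2=C(w)>0$, a function of $w$ alone.

At fixed $\phi$, $m$ and $H$, the pressure enters (4) only through $\dot\beta=\beta_\phi m+\beta_m\dot m$. Equation (3) therefore gives $\partial c_s^2/\partial p=3\beta\beta_m/(2mD^2)$. We evaluate this at $w=1/2$, which is attainable for all large $\rho$. By (5) and (6), for all large $h$,

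$$
C'(\tfrac12)\left(\frac{V_m}{m}+3h\beta_m\right)^2=\frac{3\beta\beta_m}{2m}\left(3h^2-V+\Lambda_0\right). \tag{12}
$$

The coefficients of $h^2$, $h$ and $1$ give in turn $\beta/(2m\beta_m)=C'(1/2)$, $V_m=0$ and $V=\Lambda_0$. Hence $\beta=2F(\phi)m^{n-1}$ with constant $n$. By (8), stability requires $F>0$ and $n>1$. The redefinition $d\phi\to F^{1/n}d\phi$ sets $F=1$, and a term in $G$ depending only on $\phi$ can be moved into $K$ by partial integration.

Therefore *the actions (9) are, up to field redefinitions, the only stable theories (1) with $\beta\beta_m\neq0$ whose sound speed depends on $w$ alone.*

### C. Evolution and attraction of solutions

Let us define

$$
\sigma=1-\frac1n,\qquad \lambda=\frac{6\sigma}{1+\sigma},\qquad \gamma=6h-\frac{\rho+p}{h}=3(1-w)h .
$$

For the action (9) we have $m=b^{1-\sigma}$, $\beta=2b^\sigma$ and

$$
J=6hb^\sigma+\lambda b^{1+\sigma}-U. \tag{13}
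$$

By (7), the second equation in (5) is

$$
\dot\beta+J=(\rho+p)\,b^\sigma/h. \tag{14}
$$

We use $\phi$ as the evolution parameter, denote $d/d\phi$ by a prime, and put $N=\ln a$. Since $\dot\beta=2\sigma b'$, the complete background system is

$$
2\sigma b'=U(\phi)-\gamma b^\sigma-\lambda b^{1+\sigma},\qquad N'=\frac{h+b}{b^{1-\sigma}},\qquad t'=b^{\sigma-1}, \tag{15}
$$

where $h$ and $\gamma$ are known smooth functions of $N$.

From here to the end of Sec. IV we assume $\Lambda_0=3h_0^2>0$. We take $U$ smooth for $\phi<\phi_+$, where $\phi_+\le\infty$. Towards the future $\rho$ decreases at least as fast as $a^{-3}$, so $h$ and $\gamma\geq 0$ are bounded. Moreover,

$$
N'\ge(h_0+b)^\sigma\ge h_0^\sigma,\qquad 0\le 6(h-h_0)\le\frac{\rho}{h_0},\qquad |\gamma-6h_0|\le\frac{2\rho}{h_0}. \tag{16}
$$

Suppose that $U>0$. On a compact interval of $\phi$, the inequality $2\sigma b'\le U$ bounds $b$ from above. Also $b'>0$ whenever $b$ is small enough, which bounds $b$ away from zero. Hence *if $U>0$, every solution on the normal branch extends to $\phi_+$.*

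Now let $U$ have either sign. We compare two solutions $b$ and $\bar b$, possibly with different matter contents, at equal $\phi$. Their difference $\delta=b-\bar b$ obeys

$$
2\sigma\delta'=-\gamma\,(b^\sigma-\bar b^\sigma)-\lambda\,(b^{1+\sigma}-\bar b^{1+\sigma})-(\gamma-\bar\gamma)\,\bar b^\sigma .
$$

With $B=\max(b,\bar b)$ we have $|b^{1+\sigma}-\bar b^{1+\sigma}|\ge B^\sigma|\delta|$. Therefore, wherever $\delta\ne0$,

$$
2\sigma|\delta|'\le-B^\sigma\left(\lambda|\delta|-\frac{2(\rho+\bar\rho)}{h_0}\right). \tag{17}
$$

Since the densities decrease, it follows that after any initial point

$$
|\delta|\le\max\left\{|\delta_{\rm in}|,\ \frac{2(\rho_{\rm in}+\bar\rho_{\rm in})}{\lambda h_0}\right\}. \tag{18}
$$

Assume that the barred solution extends to $\phi_+$, with $\bar a\to\infty$ and $\bar b\ge b_{\min}>0$. Since $\bar N'=(1+\bar h/\bar b)\,\bar b^\sigma$, the integral $\int^{\phi_+}\bar b^\sigma d\phi$ diverges.

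Let the other solution also extend to $\phi_+$. By (18), $\bar b\le{\rm const}\cdot(h_0+b)$, so (16) gives $a\to\infty$. Thus $\rho+\bar\rho\to0$. For any $\eta>0$, Eq. (17) then shows that eventually $2\sigma|\delta|'\le-\frac12\lambda\eta\,\bar b^\sigma$ whenever $|\delta|\ge\eta$. Consequently $\delta\to0$, and

$$
H(\phi)-\bar H(\phi)\to0\qquad(\phi\to\phi_+). \tag{19}
$$

This holds even when $\bar H$ diverges. Since $b/\bar b\to1$, the remaining lifetimes of the two universes are both finite or both infinite.

If $U>0$, every solution extends to $\phi_+$. For general $U$, take initial data close to the barred ones. By continuous dependence, the solution reaches a late point at which the right-hand side of (18) is below $b_{\min}/2$. From there on $b\ge b_{\min}/2$, so it too extends to $\phi_+$.

We conclude that *a solution extending to $\phi_+$ with $\bar a\to\infty$ and $\bar b$ bounded away from zero attracts all nearby solutions, in the sense of (19). If $U>0$, it attracts the whole normal branch.*

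## III. Example 1: Non-periodic behavior of the braided field

### A. A sequence of cosmological constants

Choose any values $\Lambda_1,\Lambda_2,\ldots$ larger than $\Lambda_0$, in any order, and put

$$
b_j=\sqrt{\Lambda_j/3}-h_0,\qquad U_j=6h_0b_j^\sigma+\lambda b_j^{1+\sigma}. \tag{20}
$$

Let $U$ be a smooth positive function which equals $U_j$ on the $j$-th of a sequence of intervals. Without matter, $b=b_j$ solves (15) on that interval. One Lagrangian thus contains exact de Sitter phases with $3H^2=\Lambda_j$, whose durations are set by the lengths of the intervals.

To follow the other solutions, we differentiate (13) and use (7) and (14):

$$
\dot J+\dot U=6\dot h\,b^\sigma+3H\dot\beta=-3HJ .
$$

On a plateau of $U$, therefore, $J\propto a^{-3}$. There we can also write

$$
J=6h\,(b^\sigma-b_j^\sigma)+\lambda\,(b^{1+\sigma}-b_j^{1+\sigma})+6(h-h_0)\,b_j^\sigma .
$$

The first two terms have the same sign. With (16) we obtain

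$$
6h_0\,|b^\sigma-b_j^\sigma|\le\left(|J_{\rm in}|+\frac{\rho_{\rm in}b_j^\sigma}{h_0}\right)e^{-3\Delta N},\qquad \Delta N\ge h_0^\sigma\,\Delta\phi , \tag{21}
$$

where initial values and increments refer to the start of the plateau.

Hence *every solution on the normal branch crosses all the plateaus ahead of it, and on the $j$-th one it approaches $3H^2=\Lambda_j$ exponentially.* Upward and downward transitions are both allowed, and (11) holds throughout.

### B. Future singularities

Let $U>0$. We now show that the fate of *every* solution on the normal branch is fixed by the behavior of $U$ near $\phi_+$, as in the following table. Here $U_0$ and $U_s$ are positive constants, $x=\phi_+-\phi$, and $k_c=1+1/\sigma$. For $n=3$ one has $k_c=5/2$.

| $\phi_+$ | Behavior of $U$ | Range | Future |
|---|---|---|---|
| infinite | $U\to U_\infty$ | $0\le U_\infty<\infty$ | de Sitter |
| infinite | $U\sim U_0\phi^k$ | $0<k\le2n-1$ | Little Rip |
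| infinite | $U\sim U_0\phi^k$ | $k>2n-1$ | Type I |
| finite | $U\sim U_0x^{-k}$ | $k\ge k_c$ | Type I |
| finite | $U\sim U_0x^{-k}$ | $1\le k<k_c$ | Type III |
| finite | $U\sim U_0x^{-k}$ | $0<k<1$ | Type II |
| finite | $U=U_s+U_0x^{k}$ | $k>0$, non-integer | Type IV |

We need one elementary fact. Let $z(s)>0$ satisfy, for all large $s$,

$$
\frac{dz}{ds}=A_0(s)-\sum_{i\geq1} A_i(s)\,z^{r_i}, \tag{22}
$$

where the sum is finite and $r_i>0$. Assume that all the coefficients are non-negative and converge as $s\to\infty$, and that at least one $A_i$ with $i\ge1$ has a positive limit. Then $z$ tends to the unique non-negative zero $z_*$ of the limiting right-hand side. Indeed, the right-hand side decreases with $z$. For any $\eta>0$ and large $s$ it is thus below a negative constant for $z\ge z_*+\eta$, and above a positive constant for $0<z\le z_*-\eta$.

1. **$U\to U_\infty$.** The first equation in (15) has the form (22), with $\gamma\to6h_0$ by (16). Hence $b$ converges and $b'\to0$. It follows that $t\to\infty$, that $H$ tends to a positive constant, and that $\dot H\to0$.

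2. **$U\sim U_0\phi^k$.** Put $b=z\phi^\nu$ with $\nu=k/(1+\sigma)$, and $ds=\phi^{k-\nu}d\phi/2\sigma$. Then
$$
\frac{dz}{ds}=\phi^{-k}U-\gamma\phi^{\sigma\nu-k}z^\sigma-\lambda z^{1+\sigma}-2\sigma\nu\,\phi^{\nu-1-k}z ,
$$
so $\lambda z^{1+\sigma}\to U_0$. Both $H$ and $a$ diverge. Since $t'$ behaves as $\phi^{-k/(2n-1)}$, the time this takes is finite exactly when $k>2n-1$.

3. **$U\sim U_0x^{-k}$, $k>1$.** Put $b=zx^{-\nu}$ with $\nu=\min\{k-1,\ k/(1+\sigma)\}$, and $ds=x^{\nu-k}d\phi/2\sigma$. Then $s\to\infty$ as $x\to0$, and
$$
\frac{dz}{ds}=x^kU-\gamma x^{k-\sigma\nu}z^\sigma-\lambda x^{k-(1+\sigma)\nu}z^{1+\sigma}-2\sigma\nu\,x^{k-1-\nu}z .
$$
All the powers of $x$ are non-negative, and at least one of the last two is zero. So $z\to z_*>0$, and $H$ diverges in finite time. Since $N'$ behaves as $x^{-\sigma\nu}$, the scale factor diverges exactly when $\sigma\nu\ge1$, that is, when $k\ge k_c$.

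4. **$U\sim U_0/x$.** From $2\sigma b'\le U$ we get $b=O(\ln(1/x))$. The damping terms in (15) are then negligible, and $b\sim(U_0/2\sigma)\ln(1/x)$. Thus $H$ diverges at finite $t$ and finite $a$.

5. **$U\sim U_0x^{-k}$, $0<k<1$.** Now $U$ is integrable, so $b$ is bounded and $2\sigma b'\sim U\to\infty$. Hence $b$ has a finite positive limit. The quantities $t$, $a$ and $H$ stay finite, while $\dot H=b^{1-\sigma}b'+\dot h$ diverges.

6. **$U=U_s+U_0x^k$.** Here $b$ stays between positive constants up to $x=0$. Let $\ell$ be the smallest integer above $k$. Since $U$ is of class $C^{\ell-1}$ up to $x=0$, repeated differentiation of (15) shows that $b$ is $C^\ell$ and that $N$ and $h$ are $C^{\ell+1}$. It also gives $2\sigma b^{(\ell+1)}=U^{(\ell)}+O(1)$. Thus $H$ and its first $\ell$ time derivatives are finite, and the next one diverges as $x^{k-\ell}$.

It remains to check the pressure in cases 2–4. In each of them $U/(\lambda b^{1+\sigma})$ has a limit, possibly infinite, which is at least $1$. By (15) and (7),

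$$
2\sigma\,\frac{\dot b}{b^2}=\frac{U}{b^{1+\sigma}}-\lambda-\frac\gamma b,\qquad \dot h=O(H).
$$

Therefore $\liminf\dot H/H^2\ge0$, and the total pressure $-(2\dot H+3H^2)$ tends to $-\infty$. This establishes the table.

Only the positivity of $U$ and its final behavior were used. Any finite sequence of the phases (20) can therefore be followed by any of these futures.

## IV. Example 2: Periodic behavior of the braided field

The fluids of [6] are given parametrically by $\rho_{\rm D}=3f(q)^2$ and $p_{\rm D}=-3f^2-2f_q$. Without matter they yield $H=f(t)$, and the effective cosmological constants correspond to the zeros of $f_q$. Their adiabatic sound speed is

$$
\frac{dp_{\rm D}}{d\rho_{\rm D}}=-1-\frac{1}{3f}\,\frac{d}{dq}\ln|f_q| . \tag{23}
$$

At an isolated zero of $f_q$ with $f>0$, the logarithm tends to $-\infty$. So (23) is unbounded above just before each such de Sitter point, and unbounded below just after it. As a barotropic fluid, the model becomes first superluminal and then gradient-unstable.

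The same histories are regular solutions of (9). Without matter, $h=h_0$ and $\gamma=6h_0$. Equation (15) shows that $H=f(t)>h_0$ is a solution if $U(\phi)$ is given parametrically by

$$
\phi=\int(f-h_0)^{1/n}dt,\qquad U=\frac{2\sigma\dot f+6h_0(f-h_0)+\lambda(f-h_0)^2}{(f-h_0)^{1/n}} . \tag{24}
$$

Consider the phantom models of [6],

$$
f_1=H_0(\tau-\sin\tau),\qquad f_2=H_0\left[(2L-1)\pi-\tau+\sin\tau\right]^\alpha , \tag{25}
$$

where $\tau=t/t_0$, $L$ is a positive integer and $\alpha<0$. We start at any $t_1>0$, before the singularity in the case of $f_2$, and choose $0<h_0<f(t_1)$. Both functions are non-decreasing, so $U>0$. For $n=3$ the sound speed is exactly $c_s^2=1/6$ at all times, including the de Sitter points $\tau=2\pi j$.

The model $f_1$ has a Little Rip, and $f_2$ with $\alpha\le-1$ has a Big Rip. In both cases $a\to\infty$. By Sec. II C, these oscillating histories attract every solution on the normal branch, including those with matter.

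For $-1<\alpha<0$, put $t_s=(2L-1)\pi t_0$. Near $t_s$, Eq. (24) gives $x\propto(t_s-t)^{1+\alpha/n}$ and $U\propto(t_s-t)^{\sigma\alpha-1}$. Thus $U\sim U_0x^{-k}$ with

$$
k=\frac{1-\sigma\alpha}{1+\alpha/n}\in(1,k_c),
$$

and every solution ends in a Type III singularity.

## V. Cosmological reconstruction in the presence of matter

Let the matter content be given, together with any smooth dark energy density $\rho_{\rm D}(a)>\Lambda_0\ge0$ on an interval of $a$. If matter is present we may take $\Lambda_0=0$, so that only $\rho_{\rm D}>0$ is required. The pressure $p_{\rm D}$ is defined by $a\,d\rho_{\rm D}/da=-3(\rho_{\rm D}+p_{\rm D})$.

Equation (10) forces

$$
b=H-h=\sqrt{\frac{\rho+\rho_{\rm D}}3}-\sqrt{\frac{\rho+\Lambda_0}3}>0,\qquad \phi(a)=\int\frac{b^{1/n}}{aH}\,da . \tag{26}
$$

By (7), $2\dot b=(\rho+p)\,b/h-(\rho_{\rm D}+p_{\rm D})$. The system (15) therefore holds if and only if

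$$
U=b^{-1/n}\left[\sigma(\rho+p)\frac bh-\sigma(\rho_{\rm D}+p_{\rm D})+\gamma b+\lambda b^2\right]. \tag{27}
$$

Since $d\phi/da>0$, these formulas define a smooth, single-valued function $U(\phi)$.

Hence *every expanding flat history with matter and positive dark energy density is an exact solution of (9) on the normal branch. For $n>7/3$ it is ghost-free, gradient-stable and subluminal. For given $n$ and $\Lambda_0$, the function $U$ on the range traversed is unique up to a shift of $\phi$.*

No condition is imposed on $w_{\rm D}$. In particular, the result covers every fluid of [6] in the presence of matter, wherever $f>0$, because its conservation law gives $\rho_{\rm D}(a)$ through $\ln a=\int f\,dq$. Taking $\rho_{\rm D}$ constant on several intervals gives a sequence of exact ΛCDM epochs, with radiation if desired.

Suppose further that $\inf\rho_{\rm D}>\Lambda_0>0$ and that the history extends to $a=\infty$. Then it is an attractor, by Sec. II C. If also $w_{\rm D}\le-1$, then (27) gives $U>0$, and it attracts the whole normal branch.

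The growth of structure is explicit as well. In the quasi-static limit, the effective Newton constant of the theories (1) is $G_{\rm eff}/G_N=1+2b^2/(m^2Dc_s^2)$ [16]. By (8) and (26),

$$
0<\frac{G_{\rm eff}}{G_N}-1=\frac{2b}{(5+3w)h}\le\frac{\rho_{\rm D}-\Lambda_0}{2(\rho+\Lambda_0)} . \tag{28}
$$

The deviation is small as long as $\rho_{\rm D}$ stays near $\Lambda_0$, whatever happens later.

Finally, we show that the condition $\rho_{\rm D}>0$ cannot be weakened to a negative lower bound. The argument is of the kind used in the no-go theorems for nonsingular cosmologies [21]. Consider dust with

$$
H=\frac{2}{3t},\qquad \rho=\frac{4\Omega}{3t^2},\qquad \rho_{\rm D}=-\frac{4(\Omega-1)}{3t^2},\qquad t\ge t_1 ,
$$

where $\Omega>25/24$ is a constant. For large $t_1$, the density $\rho_{\rm D}$ exceeds any given negative number.

In any theory (1), stability and Eq. (6) require $\dot h\le(H-h)h-\rho/2$. For $\theta=th$ this reads

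$$
\frac{d\theta}{d\ln t}\le-\left(\theta-\frac56\right)^2-\omega^2,\qquad \omega^2=\frac23\left(\Omega-\frac{25}{24}\right). \tag{29}
$$

Then $\arctan[(\theta-5/6)/\omega]$ decreases at a rate of at least $\omega$, so $\theta$ diverges within $\Delta\ln t\le\pi/\omega$. Thus *no theory of the form (1) realizes this history stably for all $t\geq t_1$, even as a single solution.*

## VI. Conclusions

We have shown that multiple ΛCDM cosmology, with any of the futures considered in [6], can be realized by one scalar field without ghosts, gradient instabilities or superluminal propagation. When the Friedmann equation is a perfect square, the free function drops out of the stability conditions. It can then be used to fit any history with positive dark energy density, while all other solutions on the normal branch remain stable. When this function and $\Lambda_0$ are positive, the de Sitter phases and the final states of Sec. III are reached from all initial data on that branch.

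These results are classical. They concern flat FRW backgrounds with a timelike field gradient, and the ghost and gradient conditions for linear perturbations around them. Where $U$ is not positive, solutions far from the reconstructed one may reach $\dot\phi=0$ and leave the domain of the action. We have not excluded instabilities on inhomogeneous backgrounds, such as those induced by gravitational waves when the braiding is sizable [22]. The relation between the two derivative self-interactions in (9) is a tuning, for which we know no protecting symmetry. As in any effective theory, the description must also fail sufficiently close to a curvature singularity.

The model can be tested. For given $\Lambda_0$, Eq. (28) determines the quasi-static growth of structure from the expansion history and the matter content, with no further free function.
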